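\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{theorem}

\theorembodyfont{\rmfamily}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\textsf{\LARGE A direct proof that local energies}}
\vspace{2mm}\\
{\textsf{\LARGE determine the rigged configuration}}
\vspace{10mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Sakamoto showed that the image of an $\mathfrak{sl}_2$ path under the
Kerov--Kirillov--Reshetikhin (KKR) map can be read from a table of
differences of energy functions. We give a short, elementary proof of
this theorem for arbitrary paths, highest or not, in any tensor product
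of symmetric power crystals. The proof extends the carrier with seat
numbers of Mucciconi, Sasada, Sasamoto and Suda to boxes of any
capacity. It uses only the explicit formula for the combinatorial $R$
and the definition of the KKR map.
\end{abstract}

\section{Introduction}
The Kerov--Kirillov--Reshetikhin (KKR) bijection $\phi$
\cite{KKR,KR,KSS} sends highest paths in a tensor product of crystals
to rigged configurations, the combinatorial labels of Bethe vectors.
It is defined by a box adding algorithm, which also makes sense for
non-highest paths \cite{DS}. Besides proving fermionic formulae, it
linearizes the box-ball systems \cite{TS,HHIKTT}, as was discovered in
\cite{KOSTY}.

For $\mathfrak{sl}_2$, Sakamoto \cite[Theorem 3.3]{Sak} described
$\phi$ in terms of crystals alone; the result is also stated in
\cite{KS}. One carries the highest element of $B_l$ through the path
by the combinatorial $R$, records the energy at each step, and takes
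differences in $l$. This gives a table of $0$'s and $1$'s, the local
energy distribution. A greedy rule divides the $1$'s into groups, and
each group yields one row of the rigged configuration together with its
rigging.

The proof in \cite{Sak} has two main parts. The first identifies the
total energies with the partial column sums of the configuration, by
running the box-ball system until the solitons separate. It depends on
the Yang--Baxter equation and on the invariance of $\phi$ under the
combinatorial $R$ \cite[Lemma 8.5]{KSS}. The second is a six-step
argument that the groups do not cross, which is what makes the greedy
rule unambiguous. The extension to type $A_n^{(1)}$ in \cite{Sak2}
starts from the corresponding identity for total energies, and its rule
prescribes the rightmost candidate at each step.

The work closest to ours is that of Mucciconi, Sasada, Sasamoto and
Suda \cite{MSSS}, continued in \cite{Su}. For paths whose factors all
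lie in $B_1$, they numbered the seats of the carrier, so that the first
$l$ seats behave as a carrier of capacity $l$. They related the seat
numbers to the energy functions and, through an algorithm on pairs of
interlacing Young diagrams, to the KKR bijection. We take the seats
from their paper. Our monotone quantity $\rho$ is also, for such paths,
a shift of their function $\xi$, which measures effective positions.

The aim of this paper is to prove Sakamoto's theorem in full by a
direct argument. The general case does not follow from that of $B_1$ by
cutting the factors into letters: the paths $\fbox{12}\otimes\fbox{2}$
and $\fbox{2}\otimes\fbox{12}$ both have configuration $(2)$, whereas
$\fbox{2}\otimes\fbox{1}\otimes\fbox{2}$ has configuration $(1,1)$.
Instead we let each factor fill and vacate several seats at once. One
observation, on an occupied seat followed by a free one, then shows
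both that the groups are unambiguous and that $\rho$ is constant
between successive members of a group. As a result, the coriggings that
$\phi$ has to inspect are sums of two non-negative terms, and one sees
at once which row it lengthens. No time evolution, Yang--Baxter
equation or $R$-invariance is needed, and non-highest paths require no
separate treatment.

Section \ref{sec:R} gives the formula for the combinatorial $R$.
Section \ref{sec:main} states the theorem and its variant
(Theorems \ref{th:main} and \ref{th:alt}), and Section \ref{sec:proof}
proves them. Section \ref{sec:summary} is a summary. The definition of
$\phi$ is recalled in Appendix \ref{sec:kkr}.

\section{Combinatorial $R$ and energy functions}\label{sec:R}
The crystal of the $l$-th symmetric power of the vector representation
of $U_q(\mathfrak{sl}_2)$ has underlying set
\[
B_l=\{(x_1,x_2)\in\mathbb{Z}_{\geq 0}^2\mid x_1+x_2=l\}.
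\]
We write $(x_1,x_2)$ as a one-row tableau with $x_1$ letters 1 followed
by $x_2$ letters 2, and put $u_l=(l,0)$.

The combinatorial $R$ is a bijection $B_l\otimes B_k\to B_k\otimes B_l$,
written $x\otimes y\simeq\tilde y\otimes\tilde x$, and it comes with an
energy function $H$ on $B_l\otimes B_k$. In the normalization of
\cite{Sak}, for $x=(x_1,x_2)$ and $y=(y_1,y_2)$ one has
\cite{NY,HHIKTT}
\begin{equation}\label{eq:R}
\begin{split}
H(x\otimes y)&=\min(x_1,y_2),\\
\tilde x_1&=x_1-\min(x_1,y_2)+\min(x_2,y_1),
\qquad \tilde x_2=l-\tilde x_1 .
\end{split}
\end{equation}
We need nothing else from crystal theory, so (\ref{eq:R}) may be taken
as a definition.

\section{Local energy distribution and the KKR bijection}\label{sec:main}
Throughout, we fix a path
\[
b=b_1\otimes\cdots\otimes b_L\in
B_{\lambda_1}\otimes\cdots\otimes B_{\lambda_L},
\]
which need not be highest.

\begin{definition}
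For $l\geq 1$, put $u_l^{(0)}=u_l$, and for $1\leq j\leq L$ define
$u_l^{(j)}\in B_l$ and $E_{l,j}$ by
\[
u_l^{(j-1)}\otimes b_j\simeq b_j'\otimes u_l^{(j)},\qquad
E_{l,j}=H\bigl(u_l^{(j-1)}\otimes b_j\bigr).
\]
Put $E_{0,j}=0$. The {\it local energy distribution} of $b$ is the
table whose entry in row $l\geq 1$ and column $j$ is
$E_{l,j}-E_{l-1,j}$. Rows are numbered from the top.
\hfill$\square$
\end{definition}

Lemma \ref{lem:seat} will show that every entry is $0$ or $1$ and that
finitely many are $1$. We call a position $(l,j)$ with entry $1$ a
{\it dot}.

\begin{theorem}[{\cite[Theorem 3.3]{Sak}}]\label{th:main}
Put $N=\sum_{j=1}^LE_{1,j}$ and carry out the following steps.
\begin{enumerate}
\item
Form the local energy distribution of $b$.
\item
Select the rightmost dot of row 1. After selecting $(l,j)$, select a
dot $(l+1,k)$ with $k\geq j$, and continue until there is none. Record
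the last selected dot and erase all the selected dots.
\item
Perform Step 2 a total of $N$ times, and denote the recorded dots by
$(\mu_1,j_1),\ldots,(\mu_N,j_N)$.
\item
For $1\leq a\leq N$, put
\begin{equation}\label{eq:rigging}
r_a=\sum_{i=1}^{j_a-1}\min(\mu_a,\lambda_i)+E_{\mu_a,j_a}
-2\sum_{i=1}^{j_a}E_{\mu_a,i}.
\end{equation}
\end{enumerate}
Then Step 2 never has more than one candidate, Step 3 erases all the
dots, and $\bigl(\lambda,(\mu_a,r_a)_{a=1}^N\bigr)$ is the
(unrestricted) rigged configuration $\phi(b)$.
\hfill$\square$
\end{theorem}

\begin{example}\label{ex}
Take
\[
b=\fbox{122}\otimes\fbox{1}\otimes\fbox{112}\otimes\fbox{22}
\otimes\fbox{12}\otimes\fbox{22}\,.
\]
In the table below, each dot is marked by the number of the round of
Step 2 that erases it.
\begin{center}
\begin{tabular}{c|cccccc}
      &122&1&112&22&12&22\\\hline
$l=1$ &3  & &2  &  &  &1 \\
$l=2$ &3  & &   &2 &  &  \\
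$l=3$ &   & &   &2 &  &  \\
$l=4$ &   & &   &  &2 &  \\
$l=5$ &   & &   &  &  &2
\end{tabular}
\end{center}
The recorded dots are $(1,6)$, $(5,6)$ and $(2,1)$. Formula
(\ref{eq:rigging}) gives $r_1=5+1-6=0$, $r_2=11+2-16=-3$ and
$r_3=0+2-4=-2$. Thus the rows of $\phi(b)$ are $(1,0)$, $(5,-3)$ and
$(2,-2)$.
\hfill$\square$
\end{example}

The groups of dots can also be found from the bottom.

\begin{theorem}[{\cite[Theorem 3.6]{Sak}}]\label{th:alt}
The following step, used in place of Step 2, gives the same groups of
dots up to order.
\begin{enumerate}
\item[$2'$.]
Select and record any dot of the lowest nonempty row. After selecting
$(l+1,k)$ with $l\geq 1$, select the rightmost dot $(l,j)$ with
$j\leq k$. On reaching row 1, erase all the selected dots.
\hfill$\square$
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{th:main} and Theorem \ref{th:alt}}
\label{sec:proof}
Write $b_j=(\alpha_j,\beta_j)$. Consider seats numbered
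$1,2,3,\ldots$, each of which is free or occupied. Initially all are
free. The factors $b_1,\ldots,b_L$ act in turn by the following rule.
\begin{quote}
The factor $b_j$ {\it fills} the first $\beta_j$ free seats and
{\it vacates} the first $\alpha_j$ occupied seats (all of them, if
there are fewer). Both sets of seats are determined by the state
before $b_j$ acts.
\end{quote}
When every $\lambda_j$ is 1, this is the rule of \cite{MSSS}. In
Example \ref{ex}, the successive sets of occupied seats are $\{1,2\}$,
$\{2\}$, $\{1\}$, $\{1,2,3\}$, $\{2,3,4\}$ and $\{1,2,3,4,5\}$.

For $1\leq j\leq L+1$, let $f_{l,j}$ be the number of free seats among
$1,\ldots,l$ after $b_1,\ldots,b_{j-1}$ have acted.

\begin{lemma}\label{lem:seat}
We have $u_l^{(j-1)}=(f_{l,j},\,l-f_{l,j})$. The entry
$E_{l,j}-E_{l-1,j}$ is $1$ if $b_j$ fills seat $l$, and is $0$
otherwise. In particular, column $j$ contains exactly $\beta_j$ dots.
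\end{lemma}
{\bf Proof.}
If $x_1$ of the first $l$ seats are free and $x_2$ are occupied before
$b_j$, then $b_j$ fills $\min(x_1,\beta_j)$ of them and vacates
$\min(x_2,\alpha_j)$ of them. Comparison with (\ref{eq:R}) gives the
first assertion by induction on $j$. It also shows that $E_{l,j}$ is
the number of seats among $1,\ldots,l$ filled by $b_j$, which gives the
rest.
\hfill$\square$

\vspace{3mm}

For $l\geq 1$ and $1\leq j\leq L+1$, define
\begin{equation}\label{eq:rho}
\rho_{l,j}=\sum_{i<j}\bigl(\min(l,\lambda_i)-2E_{l,i}\bigr)-f_{l,j}.
\end{equation}
If $(l,j)$ is a dot, then $b_j$ fills every free seat among
$1,\ldots,l$, so $E_{l,j}=f_{l,j}$. Hence (\ref{eq:rigging}) says
precisely that
\begin{equation}\label{eq:r=rho}
r_a=\rho_{\mu_a,j_a}.
\end{equation}
Call $l\geq 1$ an {\it edge} at a given moment if seat $l$ is occupied
and seat $l+1$ is free.

\begin{lemma}\label{lem:edge}
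We have $\rho_{l,j}\leq\rho_{l,j+1}$, with equality if $l$ is an edge
just after $b_j$.
\end{lemma}
{\bf Proof.}
Write $u_l^{(j-1)}=(x_1,x_2)$ and $b_j=(\alpha,\beta)$. By
(\ref{eq:R}), (\ref{eq:rho}) and Lemma \ref{lem:seat},
\[
\rho_{l,j+1}-\rho_{l,j}
=\min(x_1+x_2,\,\beta+\alpha)-\min(x_1,\beta)-\min(x_2,\alpha).
\]
This is non-negative, and it vanishes except in the following two
cases.
\begin{itemize}
\item
$\beta>x_1$ and $\alpha<x_2$. If seat $l+1$ is free, it is the
$(x_1+1)$-th free seat and is filled. If it is occupied, it is the
$(x_2+1)$-th occupied seat and is not vacated. So seat $l+1$ is
occupied after $b_j$.
\item
$\beta<x_1$ and $\alpha>x_2$. If seat $l$ is free, it is the $x_1$-th
free seat and is not filled. If it is occupied, it is the $x_2$-th
occupied seat and is vacated. So seat $l$ is free after $b_j$.
\end{itemize}
In neither case is $l$ an edge after $b_j$.
\hfill$\square$

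\begin{proposition}\label{prop:pred}
Let $(l+1,k)$ be a dot with $l\geq 1$. Then there is a dot $(l,j)$ with
$j\leq k$. For the largest such $j$, we have $\rho_{l,j}=\rho_{l,k}$,
and there is no dot $(l+1,i)$ with $j\leq i<k$.
\end{proposition}
{\bf Proof.}
If $(l,k)$ is a dot, there is nothing to prove. Otherwise $b_k$ fills
seat $l+1$ but not seat $l$, so $l$ is an edge just before $b_k$.

Suppose that $l$ is an edge just after some $b_i$, and that $(l,i)$ is
not a dot. Then seat $l$ was occupied before $b_i$ and was not vacated.
Therefore seat $l+1$ was not vacated either, so it was already free.
Thus $l$ is also an edge just before $b_i$.

There is no edge before $b_1$. Going backwards from column $k$, we must
therefore meet a dot $(l,j)$, and for the first one we meet, $l$ is an
edge after each of $b_j,\ldots,b_{k-1}$. None of these factors fills
seat $l+1$, and $\rho_{l,j}=\rho_{l,k}$ by Lemma \ref{lem:edge}.
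\hfill$\square$

\vspace{3mm}

We call this dot $(l,j)$ the {\it predecessor} of $(l+1,k)$. By the
last assertion of the proposition, distinct dots have distinct
predecessors. Joining each dot to its predecessor therefore partitions
the dots into {\it chains}, each of which has one dot in each of the
rows $1,\ldots,m$ for some $m$. There are $N$ chains, since row 1
contains $N$ dots.

Order the dots by columns from left to right, and from top to bottom
within a column. Every dot comes after its predecessor. The map $\phi$
reads the $\beta_k$ letters 2 of $b_k$ before the letters 1 of $b_k$
(see Appendix \ref{sec:kkr}). We match the $c$-th of these letters 2
with the $c$-th dot of column $k$, and say that a dot has been
{\it read} once $\phi$ has read the matching letter.

\begin{proposition}\label{prop:kkr}
At every stage of the computation of $\phi(b)$, the rows of the rigged
configuration correspond bijectively to the chains that contain a read
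dot. If $(m,j)$ is the last read dot of a chain, then its row has
length $m$ and rigging $\rho_{m,j}$.
\end{proposition}
{\bf Proof.}
The assertion holds at the start, and a letter 1 changes no row.
Suppose that it holds just before the $c$-th letter 2 of $b_k$ is read,
and let $(s,k)$ be the matching dot. Seat $s$ is the $c$-th free seat
before $b_k$, so
\begin{equation}\label{eq:c}
f_{s-1,k}=c-1,\qquad f_{s,k}=c,\qquad c\leq s.
\end{equation}

We compute the current vacancy number $p_m$ for $m\geq\max(s-1,1)$. The
quantum space is $(\lambda_1,\ldots,\lambda_{k-1},c-1)$, and
$c-1\leq m$. By the induction hypothesis, $Q^{(1)}_m$ is the number of
read dots in rows $1,\ldots,m$. The $c-1$ read dots of column $k$ all
lie in these rows, so
\[
Q^{(0)}_m=\sum_{i<k}\min(m,\lambda_i)+(c-1),\qquad
Q^{(1)}_m=\sum_{i<k}E_{m,i}+(c-1).
\]
By (\ref{eq:rho}),
\begin{equation}\label{eq:p}
p_m=\rho_{m,k}+f_{m,k}-(c-1).
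\end{equation}
Hence a row whose last read dot is $(m,j)$, with $m\geq s-1$, has
corigging
\begin{equation}\label{eq:corig}
p_m-\rho_{m,j}=\bigl(\rho_{m,k}-\rho_{m,j}\bigr)
+\bigl(f_{m,k}-(c-1)\bigr).
\end{equation}

If $m\geq s$, the first term is non-negative by Lemma \ref{lem:edge},
since $j\leq k$, and the second is positive by (\ref{eq:c}). So no row
of length at least $s$ is singular. If $s=1$, it follows that $\phi$
creates a new row, which we assign to the chain starting at $(1,k)$.

If $s\geq 2$, the predecessor $(s-1,j)$ of $(s,k)$ is the last read dot
of its chain. For its row, the first term of (\ref{eq:corig}) vanishes
by Proposition \ref{prop:pred}, and the second by (\ref{eq:c}). This
row is thus a longest singular row, and its length is $s-1\geq c-1$. So
$\phi$ may be taken to lengthen it.

In both cases, the row of the chain through $(s,k)$ now has length $s$.
Each of $Q^{(0)}_s$ and $Q^{(1)}_s$ has increased by one. By
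(\ref{eq:p}) and (\ref{eq:c}), $p_s$ has therefore dropped from
$\rho_{s,k}+1$ to $\rho_{s,k}$, and this is the new rigging. The other
rows are unchanged.
\hfill$\square$

\vspace{3mm}

\noindent
{\bf Proof of Theorem \ref{th:main}.}
We show that if the remaining dots form a nonempty union of chains,
then Step 2 has no choice and erases exactly one chain.

Suppose that Step 2 has just selected $(l,j)$, and that this is the
rightmost remaining dot of row $l$, as is the case for $l=1$. Let
$(l+1,k)$ be a remaining dot with $k\geq j$. Its predecessor also
remains and lies in a column $\geq j$, so it is $(l,j)$. Conversely,
the next dot of the chain through $(l,j)$, if there is one, remains and
lies in a column $\geq j$. That dot is therefore the only possible
candidate. Being the only remaining dot of row $l+1$ in a column
$\geq j$, it is also the rightmost one. By induction on $l$, Step 2
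follows one chain to its end.

Thus the $N$ rounds erase the $N$ chains, and the $(\mu_a,j_a)$ are
their last dots. By Proposition \ref{prop:kkr}, the rows of $\phi(b)$
are $(\mu_a,\rho_{\mu_a,j_a})$. By (\ref{eq:r=rho}), these are the
pairs $(\mu_a,r_a)$.
\hfill$\square$

\vspace{3mm}

\noindent
{\bf Proof of Theorem \ref{th:alt}.}
If the remaining dots form a union of chains, then a lowest one is the
last dot of its chain. From there Step $2'$ moves from each dot to its
predecessor, so it erases exactly that chain.
\hfill$\square$

\begin{remark}
The two main intermediate results of \cite{Sak} come out as
consequences. Counting the dots in the first $l$ rows gives
$\sum_jE_{l,j}=\sum_a\min(l,\mu_a)$, which is \cite[Lemma 4.1]{Sak}.
The predecessor map from row $l+1$ to row $l$ is weakly increasing and
injective, so chains do not cross, which is
\cite[Proposition 4.4]{Sak}.
\hfill$\square$
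\end{remark}

\section{Summary}\label{sec:summary}
We have proved Sakamoto's description of the $\mathfrak{sl}_2$ KKR map
directly from the definitions. The local energy distribution records
which seats each factor fills (Lemma \ref{lem:seat}). Following an edge
backwards links each dot outside the first row to its own predecessor,
which has the same value of $\rho$ as the point directly above the dot
(Proposition \ref{prop:pred}). Formula (\ref{eq:corig}) then shows that
the row of this predecessor is a longest singular row, so the KKR
algorithm builds exactly the chains that the greedy rule extracts.

\appendix
\section{Kerov--Kirillov--Reshetikhin bijection}\label{sec:kkr}
We recall the standard definition of $\phi$ in the form used in
\cite{Sak}; see also \cite[Appendix B]{KS}. The data consist of a
sequence $\nu=(\nu_i)$, called the {\it quantum space}, and a multiset
of {\it rows} $(\mu_a,r_a)$ with {\it length} $\mu_a\geq 1$ and
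{\it rigging} $r_a\in\mathbb{Z}$. The {\it vacancy numbers} are
\[
p_m=Q^{(0)}_m-2Q^{(1)}_m,\qquad
Q^{(0)}_m=\sum_i\min(m,\nu_i),\qquad
Q^{(1)}_m=\sum_a\min(m,\mu_a).
\]
The {\it corigging} of a row is $p_{\mu_a}-r_a$, and the row is
{\it singular} if its corigging is zero.

Start with empty data. Read $b_1,\ldots,b_L$ in this order, and read
each tableau from right to left, so that its letters 2 come first.
Reading the $c$-th letter of $b_k$ changes the quantum space from
$(\lambda_1,\ldots,\lambda_{k-1},c-1)$ to
$(\lambda_1,\ldots,\lambda_{k-1},c)$, and acts on the rows as follows.
\begin{itemize}
\item
A letter 1 leaves all rows unchanged.
\item
For a letter 2, use the vacancy numbers before the change to find a
longest singular row among those of length at least $c-1$, and lengthen
it by one. If there is no such row, create a row of length 1. The
lengthened or created row receives its new vacancy number as its
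rigging. All other rows are unchanged.
\end{itemize}
Singular rows of equal length have equal riggings, so the choice among
them does not affect the multiset of rows. The final data are
$\phi(b)$. For highest $b$ this is the KKR bijection, and for general
$b$ it is called the unrestricted rigged configuration of $b$.

\begin{thebibliography}{99}

\bibitem{DS}
L.~Deka and A.~Schilling,
New fermionic formula for unrestricted Kostka polynomials,
J. Combin. Theory Ser. A {\bf 113} (2006), 1435--1461.

\bibitem{HHIKTT}
G.~Hatayama, K.~Hikami, R.~Inoue, A.~Kuniba, T.~Takagi and T.~Tokihiro,
The $A^{(1)}_M$ automata related to crystals of symmetric tensors,
J. Math. Phys. {\bf 42} (2001), 274--308.

\bibitem{KKR}
S.~V.~Kerov, A.~N.~Kirillov and N.~Yu.~Reshetikhin,
Combinatorics, the Bethe ansatz and representations of the symmetric
group, J. Soviet Math. {\bf 41} (1988), 916--924.

\bibitem{KR}
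A.~N.~Kirillov and N.~Yu.~Reshetikhin,
The Bethe ansatz and the combinatorics of Young tableaux,
J. Soviet Math. {\bf 41} (1988), 925--955.

\bibitem{KSS}
A.~N.~Kirillov, A.~Schilling and M.~Shimozono,
A bijection between Littlewood--Richardson tableaux and rigged
configurations, Selecta Math. (N.S.) {\bf 8} (2002), 67--135.

\bibitem{KOSTY}
A.~Kuniba, M.~Okado, R.~Sakamoto, T.~Takagi and Y.~Yamada,
Crystal interpretation of Kerov--Kirillov--Reshetikhin bijection,
Nuclear Phys. B {\bf 740} (2006), 299--327.

\bibitem{KS}
A.~Kuniba and R.~Sakamoto,
Combinatorial Bethe ansatz and generalized periodic box-ball system,
arXiv:0708.3287.

\bibitem{MSSS}
M.~Mucciconi, M.~Sasada, T.~Sasamoto and H.~Suda,
Relationships between two linearizations of the box-ball system:
Kerov--Kirillov--Reshetikhin bijection and slot configuration,
arXiv:2301.00132.

\bibitem{NY}
A.~Nakayashiki and Y.~Yamada,
Kostka polynomials and energy functions in solvable lattice models,
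Selecta Math. (N.S.) {\bf 3} (1997), 547--599.

\bibitem{Sak}
R.~Sakamoto,
A crystal theoretic method for finding rigged configurations from
paths, arXiv:0708.3544.

\bibitem{Sak2}
R.~Sakamoto,
Kirillov--Schilling--Shimozono bijection as energy functions of
crystals, arXiv:0711.4185.

\bibitem{Su}
H.~Suda,
Seat number configuration of the box-ball system, and its relation to
the 10-elimination and invariant measures, arXiv:2312.15358.

\bibitem{TS}
D.~Takahashi and J.~Satsuma,
A soliton cellular automaton,
J. Phys. Soc. Japan {\bf 59} (1990), 3514--3519.

\end{thebibliography}

\end{document}
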